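\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bsq}{\hfill$\blacksquare$}

\begin{document}
\begin{center}
{\large\bf Greedy Unit Fraction Expansions That Never End}\\[.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We study the greedy algorithm for writing a rational number as a sum of unit fractions with denominators in a prescribed set $A$. Graham determined which rationals have a finite expansion when $A$ is an arithmetic progression, and Erd\H{o}s and Graham asked whether the greedy algorithm always finds one. We show that it does not. With denominators congruent to $1$ modulo $3$, it runs forever on $\frac1{119}=\frac1{136}+\frac1{952}$, and on $\frac1b$ for a set of admissible integers $b$ of positive density. The progressions $1 \bmod 6$ and $5\bmod 7$ also fail. We then construct a finite union of progressions, over which every positive rational has a finite expansion, for which termination of the greedy algorithm is undecidable. The proofs use $p$-adic periodic orbits of quadratic maps. The case of odd denominators remains open.

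\medskip
\noindent AMS 2020 Classification: Primary 11D68; Secondary 11U05, 37P05

\section{Introduction}

Let $A$ be an infinite set of positive integers. This paper concerns the {\em greedy expansion}
$$r=\frac1{x_1}+\frac1{x_2}+\frac1{x_3}+\cdots$$
of a positive number $r$ over $A$. It is defined by putting $r_1=r$, $x_0=0$ and, for as long as $r_n>0$,
$$x_n:=\min\{x\in A:\ x\ge 1/r_n,\ x>x_{n-1}\},\qquad r_{n+1}:=r_n-\frac1{x_n}.$$
The expansion {\em terminates} if some remainder $r_n$ is zero. When $A$ consists of all positive integers this is Fibonacci's algorithm, which terminates for every rational $r$.

For other sets, a finite expansion may exist without our knowing that the greedy one is finite. Every positive fraction with odd denominator is a finite sum of distinct unit fractions with odd denominators ([Breusch 1954], [Stewart 1954]), but Stein's question whether the greedy expansion over the odd numbers terminates is still unanswered ([Guy 2004, D11], [Klee and Wagon 1991, Problem 15]). The existence theorem was extended to all arithmetic progressions in [Graham 1964]. We need only the following case.

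\medskip\noindent{\bf Graham's theorem.} {\em If $\gcd(a,d)=1$, a positive reduced fraction $m/n$ is a finite sum of reciprocals of distinct positive integers congruent to $a$ modulo $d$ if and only if $\gcd(n,d)=1$.}

\medskip
Erd\H{o}s and Graham asked whether, over an arithmetic progression, the greedy expansion terminates whenever a finite expansion exists [Erd\H{o}s and Graham 1980, Chapter 4]. This is recorded in Problem 282 of [Bloom], along with the more general question of which pairs $(r,A)$ give a terminating expansion.

The answer to the first question is no. For example, take $A=\{1,4,7,10,\ldots\}$. Both $136$ and $952$ lie in $A$, and
$$\frac1{119}=\frac1{136}+\frac1{952}.$$
The greedy expansion, however, begins
$$\frac1{119}=\frac1{121}+\frac1{7201}+\frac1{34562401}+\cdots,$$
and the numerators of its remainders are $1,2,3,4,5,6,1,2,3,4,5,6,\ldots$ forever.

Earlier work has dealt mainly with odd denominators, and with expansions that are long but finite. A heuristic argument for termination in that case appears in [Eppstein 1995], and fractions whose expansions have a prescribed length are described in [Louwsma and Martino 2023]. A related rounding rule, with its own termination conjecture, is studied in [Koizumi 2025]. The result closest to ours is that of [Pihko 2010]: for an odd prime $p$ and $1<a<p$, there are infinitely many fractions whose odd greedy expansion has the numerator sequence $a,a+1,\ldots,p-1,1$. Our example repeats the run with $p=7$, and the point is that a single congruence sustains infinitely many repetitions. We know of no earlier example of a representable rational with an infinite greedy expansion over a progression.

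In Section \ref{Sec2} we treat the progressions $1\bmod 3$ and $1\bmod 6$. We show that the expansion of $1/b$ is infinite for all $b$ in two residue classes modulo $210$, and that the counterexamples are dense in the positive reals. Since the modulus $2$ is Stein's problem, $3$ is the smallest modulus available without solving that problem.

In Section \ref{Sec3} we give a counterexample of a different shape for the progression $5\bmod 7$, and explain the mechanism behind both. We prescribe the pattern of numerators and turn it into congruences on the starting value, a technique used in [Lagarias and Sloane 2004] for the denominators of the iterates of $x\lceil x\rceil$. Here the congruences close up, because the orbit passes $p$-adically near a critical point.

In Sections \ref{Sec4} and \ref{Sec5} we turn to the general question, and show that it has no algorithmic answer, even if $A$ is a fixed finite union of progressions and $r$ is a unit fraction. The idea of storing the counters of a machine in prime exponents, and controlling them by residue classes, comes from [Minsky 1961] and [Conway 1972]. In our setting the exponents measure the $3$-adic and $5$-adic distances from an integer to a point of $\QQ(\sqrt{-14})$.

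Section \ref{Sec6} lists the cases that we have not been able to decide.

\paragraph{Notation:} $\ZZ_p$ is the ring of $p$-adic integers and $v_p$ is the additive valuation. Congruences between fractions modulo a power of $p$ are taken in $\ZZ_p$. We write $u_n=1/r_n$ and call $t_n=x_n-u_n$ the {\em gap}. The expansion terminates exactly when a gap is $0$. Otherwise
$$u_{n+1}=f_{t_n}(u_n),\qquad\mbox{where}\quad f_t(u):=u+\frac{u^2}{t}=\frac{u(u+t)}{t}.$$
If $u_n>t_n$ then $u_{n+1}>x_n$. This inequality holds at every step of the expansions in our three theorems. The condition $x>x_{n-1}$ is therefore automatic there, and the theorems remain true if repeated denominators are allowed.

\section{Modulus $3$}\label{Sec2}

If $A$ is a progression with modulus $d$, an element $x\in A$ is the least element of $A$ that is $\ge u$ exactly when $0\le x-u<d$. So an expansion whose denominators are all $1 \bmod 6$, and whose gaps are all at most $2$, is greedy for the moduli $3$ and $6$ at once.

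\begin{theorem}\label{Th1}
Let $A$ be the set of positive integers congruent to $1$ modulo $3$, or the set of those congruent to $1$ modulo $6$. Let $b$ be a positive integer with
$$b\equiv 89 \mbox{ or } 119\pmod{210}.$$
Then $1/b$ is a finite sum of reciprocals of distinct elements of $A$, but its greedy expansion over $A$ is infinite. The numerators of the remainders run periodically through $1,2,3,4,5,6$.
\end{theorem}

\paragraph{Proof.} A finite expansion exists by Graham's theorem, since $\gcd(b,6)=1$.

Call a positive integer $b$ {\em trapped} if
\begin{itemize}
\item[(i)] $b\equiv-1\pmod 6$,
\item[(ii)] $b\equiv-1\pmod 5$ or $b\equiv 7\pmod{25}$,
\item[(iii)] $b\equiv 0$ or $5\pmod 7$.
\end{itemize}
The integers in the statement are trapped. We show that if $b$ is trapped, then six greedy steps, with the stated numerators, lead from $1/b$ to $1/b'$ with $b'$ trapped. The theorem then follows by induction.

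Define rational numbers by $b_1=b$ and
$$x_j=\frac{b_j+j+1}{j},\qquad b_{j+1}=b_jx_j\qquad(1\le j\le6).$$
Then
\begin{equation}\label{Eq1}
\frac j{b_j}-\frac1{x_j}=\frac{j+1}{b_{j+1}},\qquad x_j-\frac{b_j}j=\frac{j+1}j\le2 .
\end{equation}
In terms of $c_j=b_j+1$ the recursion becomes
\begin{equation}\label{Eq2}
x_j=1+\frac{c_j}j,\qquad c_{j+1}=\frac{c_j(c_j+j-1)}{j}.
\end{equation}
We claim that $c_j$ is an integer divisible by $6j$ for $1\le j\le6$.

By (i) we have $6\mid c_1$, and so in turn
$$36\mid c_2=c_1^2,\quad 18\mid c_3=\frac{c_2(c_2+1)}2,\quad 24\mid c_4=\frac{c_3(c_3+2)}3,\quad 18\mid c_5=\frac{c_4(c_4+3)}4 .$$
For $c_4$ we used that a product of consecutive even numbers is divisible by $8$. For $c_5$ we used that $3\mid c_4$ implies $9\mid c_4(c_4+3)$. Next, following the two cases of (ii) through (\ref{Eq2}) gives the residues in this table.
$$
\begin{array}{c|cccc|c|c}
c_1& c_2&c_3&c_4&c_5&c_6&c_7\\
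 &\multicolumn{4}{c|}{(\bmod\ 25)}&(\bmod\ 5)&\\ \hline
0\bmod 5&0&0&0&0&0&0\bmod 25\\
8\bmod 25&14&5&20&15&2&4\bmod 5
\end{array}
$$
In both cases $5\mid c_5$, so $30\mid c_5$. Hence $c_6=c_5(c_5+4)/5$ is an integer. It is divisible by $36$ because $18\mid c_5$. This proves the claim, and shows also that $6\mid c_7=c_6(c_6+5)/6$.

By the claim, each $x_j$ is an integer congruent to $1$ modulo $6$, and each fraction $j/b_j$ with $j\le 6$ is reduced. Also $b_j/j\ge b>2$. So by (\ref{Eq1}) the numbers $x_1,\ldots,x_6$ are the first six greedy denominators of $1/b$, and the remainder after them is $7/b_7$.

By (iii), $7$ divides $b_2=b(b+2)$. It therefore divides both $b_6$ and $x_6=(b_6+7)/6$, so $49\mid b_7$. Thus the remainder is $1/b'$, where $b'=b_7/7$ is an integer divisible by $7$. Finally $7b'=c_7-1$. This gives $b'\equiv-1\pmod 6$. In the first row of the table it gives $b'\equiv7\pmod{25}$, and in the second it gives $b'\equiv-1\pmod5$. So $b'$ is trapped. \bsq

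\begin{coro}
For either set $A$ in Theorem \ref{Th1}, the rationals that have a finite expansion over $A$ but an infinite greedy expansion are dense in $(0,\infty)$.
\end{coro}

\paragraph{Proof.} Let $\xi>0$ be irrational, and let $s_k$ be the sum of the first $k$ terms of its greedy expansion. Then $s_k\to\xi$. Otherwise the remainders would stay above a positive constant and all large elements of $A$ would be used, whereas $\sum_{x\in A}1/x$ diverges.

Every number in $[s_k,\xi]$ has the same first $k$ greedy denominators as $\xi$. Choose $b\equiv119\pmod{210}$ with $b>x_k$ and $1/b<\xi-s_k$. The greedy expansion of $s_k+1/b$ consists of those $k$ terms followed by the expansion of $1/b$, and so is infinite. The denominator of $s_k+1/b$ is prime to the modulus, so Graham's theorem provides a finite expansion. \bsq

\paragraph{Remarks.}
(1) The recursion for $c_j$ in (\ref{Eq2}) is that of G\"obel's sequence [Guy 2004, E15], which stays integral for a long time but eventually fails. Here the cancellation of $7$ restarts the recursion before any divisor larger than $6$ is needed.

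(2) Five of the six gaps in (\ref{Eq1}) are less than $2$, so those steps are also greedy over the odd numbers. For $k\ge1$ let $A_k$ be the odd numbers with the single class $5\cdot7^k \bmod 6\cdot 7^k$ removed. If $b$ is trapped and $7^k\mid b$, then $b\notin A_k$, so the sixth kind of step, from $b$ to $b+2$, is greedy over $A_k$. The proof above shows that $7^k\mid b'$. Hence the greedy expansion of $1/b$ over $A_k$ is infinite. Yet every positive fraction with odd denominator has a finite expansion over $A_k$, since $A_k$ contains all odd multiples of $3$. Thus termination in Stein's problem, if true, is destroyed by deleting one residue class of arbitrarily small density.

\section{Modulus $7$}\label{Sec3}

The numerators in an infinite expansion need not form a run of consecutive integers.

\begin{theorem}\label{Th2}
Let $A$ be the set of positive integers congruent to $5$ modulo $7$, and let $b\equiv9620\pmod{23310}$ be positive. Then $1/b$ is a finite sum of reciprocals of distinct elements of $A$, but its greedy expansion over $A$ is infinite. The gaps run periodically through
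$$(t_1,\ldots,t_7)=\left(3,\ \tfrac53,\ 2,\ 1,\ 6,\ \tfrac73,\ \tfrac{37}7\right).$$
\end{theorem}

\paragraph{Proof.} The hypothesis on $b$ says that
\begin{equation}\label{Eq3}
b\equiv0\pmod{2\cdot5\cdot37},\qquad b\equiv8\pmod 9,\qquad b\equiv2\pmod 7 .
\end{equation}
In particular Graham's theorem applies. Put $u_1=b$, and define $x_j=u_j+t_j$ and $u_{j+1}=f_{t_j}(u_j)$ for $1\le j\le7$. We have $0<t_j<7<u_j$. So it suffices to prove that each $x_j$ is an integer congruent to $5$ modulo $7$, and that $u_8$ is an integer satisfying (\ref{Eq3}). We check this one prime at a time, using the identities
\begin{align}
u_{j+1}&=-\frac{t_j}4+\frac{(u_j+t_j/2)^2}{t_j},\label{Eq4}\\
x_{j+1}&=u_j+\frac{u_j^2+t_jt_{j+1}}{t_j},\label{Eq5}\\
u_{j+1}&=-x_j+\frac{x_j^2}{t_j}.\label{Eq6}
\end{align}

If $p\notin\{2,3,5,7,37\}$, then every $t_j$ is a $p$-adic unit, so all $u_j$ and $x_j$ lie in $\ZZ_p$. If $p\in\{2,5,37\}$, then $0\le v_p(t_j)\le1$, so every $f_{t_j}$ maps $p\ZZ_p$ into itself. Hence $u_j\in p\ZZ_p$ and $x_j\in\ZZ_p$.

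Let $p=3$. From $u_1\equiv8\pmod9$ we obtain successively
$$
\begin{array}{ll}
x_2=u_1+(u_1^2+5)/3\equiv1\pmod3&\mbox{by (\ref{Eq5})},\\
u_3\equiv-x_2\equiv2\pmod3&\mbox{by (\ref{Eq6})},\\
u_4\equiv-t_3/4\equiv4\pmod9&\mbox{by (\ref{Eq4})},\\
u_5=u_4+u_4^2\equiv2\pmod 9,&\\
x_6=u_5+(u_5^2+14)/6\equiv2\pmod3&\mbox{by (\ref{Eq5})},\\
u_7\equiv-x_6\equiv1\pmod3&\mbox{by (\ref{Eq6})},\\
u_8\equiv-t_7/4\equiv8\pmod9&\mbox{by (\ref{Eq4}), since }t_7\equiv4\pmod 9.
\end{array}
$$
For $j\ne2,6$ both $u_j$ and $t_j$ lie in $\ZZ_3$. So every $x_j$ lies in $\ZZ_3$.

Let $p=7$. Since $u_1\equiv2\equiv-t_1/2\pmod7$, identity (\ref{Eq4}) gives $u_2\equiv-3/4\pmod{49}$. As $t_2,\ldots,t_5$ are units, we can continue modulo $49$:
$$(u_2,u_3,u_4,u_5,u_6)\equiv(36,10,11,34,47)\pmod{49}.$$
Adding $(t_1,\ldots,t_6)\equiv(3,4,2,1,6,0)\pmod 7$ to $(u_1,\ldots,u_6)$ shows that $x_j\equiv5\pmod7$ for $j\le6$. By (\ref{Eq5}),
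$$x_7=u_6+\frac{3u_6^2+37}7\equiv5\pmod7,$$
because $3u_6^2+37\equiv0\pmod{49}$. Then (\ref{Eq6}) gives $u_8\equiv-5\equiv2\pmod7$. \bsq

\paragraph{Remark.} When a prime $p$ enters a numerator we divide by $p$, and one $p$-adic digit of information about the orbit is lost. If nothing compensated for this, each repetition of the pattern would impose a new congruence on $b$. But (\ref{Eq4}) shows that a digit is recovered whenever $p$ is odd, $t_j$ is a unit, and $u_j$ is congruent to the critical point $-t_j/2$ of $f_{t_j}$. In both theorems the gains balance the losses.

\section{$p$-Adic counters}\label{Sec4}

We now arrange for the losses and gains to be under our control, so that the number of digits in hand can serve as a counter. For this we need several exact cycles through a common point. There are none on the positive real axis, where $f_t(u)>u$, so we work in an imaginary quadratic field.

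Let $w^2=-14$, let a bar denote conjugation in $\QQ(w)$, and put $\theta=-70+10w$. Direct calculation gives
\begin{gather*}
\theta\ \xrightarrow{\,f_{50}\,}\ -18w\ \xrightarrow{\,f_{63}\,}\ -72-18w\ \xrightarrow{\,f_{324}\,}\ \bar\theta,\\
\theta\ \xrightarrow{\,f_{70}\,}\ -20-10w\ \xrightarrow{\,f_{20}\,}\ \theta .
\end{gather*}
The maps have rational coefficients, so the conjugate diagrams hold as well. We call $\theta$, $-18w$, $-72-18w$, $-20-10w$ and their conjugates the {\em marked points}. They are eight distinct nonzero algebraic integers. Put
$$B:=f_{324}\circ f_{63}\circ f_{50},\qquad C:=f_{20}\circ f_{70}.$$
Then $B$ interchanges $\theta$ and $\bar\theta$, while $C$ fixes both. Since $f_t'(u)=1+2u/t$, the chain rule gives
\begin{align*}
\lambda&:=B'(\theta)=\frac{2w-9}5\cdot\frac{7-4w}7\cdot\frac{5-w}9=\frac{(9-2w)(7+9w)}{105},\\
\mu&:=C'(\theta)=\frac{2w-7}7\cdot(-1-w)=\frac{5(7+w)}7 .
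\end{align*}
The norms of $9-2w$, $7+9w$ and $7+w$ are $137$, $7\cdot13^2$ and $3^2\cdot7$. In particular $\lambda\bar\lambda=137\cdot13^2/(3^2\cdot5^2\cdot7)$.

We regard $w$ as an element of $\ZZ_3$ with $w\equiv2\pmod3$, and as an element of $\ZZ_5$ with $w\equiv1\pmod5$. The norms just listed then give the valuations
\begin{equation}\label{Eq7}
\begin{array}{c|rrrr}
&\lambda&\bar\lambda&\mu&\bar\mu\\ \hline
v_3&-1&-1&2&0\\
v_5&-1&-1&1&1
\end{array}
\end{equation}
Fix $N_1$ so that the marked points are distinct and nonzero modulo $3^{N_1}$.

The primes $3$ and $5$ will hold the counters. The first lemma supplies further primes, which will hold a finite memory.

\begin{lemma}\label{Le1}
Let $P>137$ be prime, and let $\gamma$ be one of $\mu$, $\bar\mu$, $\lambda\bar\lambda$. There are infinitely many primes $\ell\equiv1\pmod P$, each with a square root $w\in\ZZ_\ell$ of $-14$, such that $\gamma$ is not a $P$-th power modulo $\ell$ while the other two numbers are.
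\end{lemma}

\paragraph{Proof.} Let $F=\QQ(w,e^{2\pi i/P})$. The primes $3$ and $137$ are unramified in $F$. Suppose that $\mu^{k_1}\bar\mu^{k_2}(\lambda\bar\lambda)^{k_3}$ is a $P$-th power in $F$. Its valuation at a prime above $137$ is $k_3$. By (\ref{Eq7}), its valuations at suitable primes above $3$ are $2k_1-2k_3$ and $2k_2-2k_3$. Hence $P$ divides $k_1$, $k_2$ and $k_3$.

By Kummer theory, adjoining $P$-th roots of the three numbers to $F$ gives an extension with Galois group $(\ZZ/P\ZZ)^3$. By Chebotarev's theorem, there are infinitely many primes of $F$, unramified and of degree one over $\QQ$, whose Frobenius element moves the root of $\gamma$ and fixes the other two roots. The rational primes below them are as required. \bsq

\medskip
Now fix $G=4\cdot7^k$ with $k\ge3$, and a finite set $\Lambda$ of primes $\ell>137$, each with a square root $w\in\ZZ_\ell$ of $-14$. Note that $\lambda,\bar\lambda,\mu,\bar\mu$ are units at these primes. Write $\theta_n=\theta$ for even $n$ and $\theta_n=\bar\theta$ for odd $n$. We say that a positive integer $u$ {\em encodes} the triple $(i,j,n)\in\ZZ^3$ if
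\begin{itemize}
\item[(a)] $G\mid u$,
\item[(b)] $v_3(u-\theta_n)=2i-n$ and $v_5(u-\theta_n)=i+j-n$,
\item[(c)] $u\equiv\theta_n+\ell\,\mu^i\bar\mu^j\lambda^{\lceil n/2\rceil}\bar\lambda^{\lfloor n/2\rfloor}\pmod{\ell^2}$ for every $\ell\in\Lambda$.
\end{itemize}

\begin{lemma}\label{Le2}
There is an absolute constant $N\ge N_1$ with the following property. Suppose that $u$ encodes $(i,j,n)$, with $2i-n\ge N$ and $i+j-n\ge N$. Then:

(1) $B(u)$ encodes $(i,j,n+1)$.

(2) $C(u)$ encodes $(i+1,j,n)$ if $n$ is even, and $(i,j+1,n)$ if $n$ is odd.

(3) Every intermediate value obtained in applying the factors $f_t$ of $B$ or $C$ to $u$ is a positive multiple of $G$, and is congruent modulo $3^{N_1}$ to the corresponding marked point.
\end{lemma}

\paragraph{Proof.} For each arrow $\zeta\mapsto f_t(\zeta)$ in the diagrams or their conjugates, we have $f_t'(\zeta)\ne0$ and
\begin{equation}\label{Eq8}
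f_t(\zeta+\delta)-f_t(\zeta)=\delta\left(f_t'(\zeta)+\frac\delta t\right).
\end{equation}
Let $p=3$ or $5$. If $v_p(\delta)$ exceeds an absolute constant, the right side has valuation $v_p(\delta)+v_p(f_t'(\zeta))$. There are finitely many arrows, and we follow at most three in succession. So for large $N$ this formula applies at every step, and every value stays congruent to its marked point modulo $p^{N_1}$. In particular every value lies in $\ZZ_p$. The total changes of valuation are those in (\ref{Eq7}), which gives (b) for the new triples.

For $p=2$ or $7$, each of the five values of $t$ satisfies $v_p(t)\le v_p(G)$, so $f_t$ maps $G\ZZ_p$ into itself. At every prime other than $2,3,5,7$, each $t$ is a unit. Hence all the values are positive integers divisible by $G$. This gives (a) and (3).

Finally, if $\ell\in\Lambda$ and $\delta\in\ell\ZZ_\ell$, the right side of (\ref{Eq8}) is congruent to $\delta f_t'(\zeta)$ modulo $\ell^2$. The chain rule now gives (c). \bsq

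\section{Finite unions of progressions}\label{Sec5}

We use the counters of the previous section to simulate an arbitrary computation.

\begin{theorem}\label{Th3}
For every $\varepsilon>0$ there is a finite union $A$ of arithmetic progressions, of density greater than $1-\varepsilon$, with the following properties.

(1) Every positive rational is a finite sum of reciprocals of distinct elements of $A$.

(2) No algorithm decides, given a positive integer $b$, whether the greedy expansion of $1/b$ over $A$ terminates.
\end{theorem}

We first recall the result that we reduce from. A {\em two-counter machine} has states $0,\ldots,S-1$, one of which is the halting state, and two counters $y,z\ge0$. A {\em move} consists of a non-halting state $s$ together with answers to the two questions whether $y=0$ and whether $z=0$. To each move the program assigns a new state $s'$ and increments $\alpha,\beta\in\{-1,0,1\}$ for $y$ and $z$. It never decreases a counter that is zero. By [Minsky 1961], there is such a machine for which it is undecidable, given $y$, whether the computation started at $(s,y,z)=(0,y,0)$ halts. We fix this machine, and label its moves by distinct integers $e$ with $S\le e<5S$.

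\paragraph{Proof of Theorem \ref{Th3}.} Choose $G=4\cdot7^k>324/\varepsilon$ with $k\ge3$. Choose distinct primes $H,M>137$ with $M>9S$ and $M>N$. Let $\Lambda$ consist of four distinct primes given by Lemma \ref{Le1}, one for each of the pairs
$$(P,\gamma)=(M,\mu),\quad(M,\bar\mu),\quad(M,\lambda\bar\lambda),\quad(H,\lambda\bar\lambda).$$
Put $T=(4H+2)M$ and $D=G\cdot15^T\prod_{\ell\in\Lambda}\ell^2$.

\medskip
{\em What a residue class determines.} Suppose that $u$ encodes $(i,j,n)$, and that both valuations in (b) are at least $N$. We claim that $u\bmod D$ determines
\begin{equation}\label{Eq9}
n\bmod 2HM,\quad i\bmod M,\quad j\bmod M,\quad\min(2i-n,T),\quad\min(i+j-n,T).
\end{equation}
Indeed, $u\bmod3^{N_1}$ determines the parity of $n$, and hence $\theta_n$. Then (b) gives the two minima. By (c) we also know $\mu^i\bar\mu^j(\lambda\bar\lambda)^{\lfloor n/2\rfloor}$ modulo each $\ell\in\Lambda$. Its class modulo $P$-th powers determines the exponent of $\gamma$ modulo $P$. The four primes therefore give $i\bmod M$, $j\bmod M$ and $\lfloor n/2\rfloor\bmod HM$.

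\medskip
{\em The simulation.} We represent the configuration $(s,y,z)$ at time $\tau\ge0$ by the triple
\begin{equation}\label{Eq10}
i=M(H\tau+2H+y)+s,\qquad j=M(H\tau+2H+z-y)+s,\qquad n=2HM\tau .
\end{equation}
For this triple,
\begin{equation}\label{Eq11}
2i-n=M(4H+2y)+2s,\qquad i+j-n=M(4H+z)+2s .
\end{equation}
If $s$ is the halting state, we stop. Otherwise let $e$ be the move that the machine makes, with data $s',\alpha,\beta$. We carry it out in a {\em round} of $2HM$ stages, numbered by $n\bmod 2HM$.

In an even stage we call $i$ {\em active} and $j$ {\em passive}, and in an odd stage the reverse. A stage consists of applying $C$ until the active coordinate is congruent modulo $M$ to a prescribed target, and then applying $B$ once. If the active coordinate is already congruent to the target, $C$ is not applied. By Lemma \ref{Le2}, each $C$ adds $1$ to the active coordinate, and $B$ passes to the next stage.

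Each coordinate is active in $HM$ stages of the round. Its successive targets are
$$e,\quad\underbrace{e+4S,\ e,\ \ldots,\ e+4S,\ e}_{q\ \rm pairs},\quad e,\ \ldots,\ e,\quad s',$$
where $q=H+\alpha-1$ for $i$ and $q=H+\beta-\alpha-1$ for $j$. Since $0\le q\le H+1$, there are enough stages for this list.

We have $s,s'<e<e+4S<M$. So the first target adds $e-s$ to the coordinate, each pair adds $M$, the repeated targets $e$ add nothing, and the last target adds $M+s'-e$. The total is $M(q+1)+s'-s$. It follows that the round ends at the triple (\ref{Eq10}) for the configuration $(s',y+\alpha,z+\beta)$ at time $\tau+1$.

During the round $i$ and $j$ never decrease, and $n$ increases by $2HM$. By (\ref{Eq11}), both valuations remain at least $2HM>N$. So Lemma \ref{Le2} does apply throughout.

\medskip
{\em The simulation depends only on residues.} We check that the data (\ref{Eq9}) determine whether to apply $B$, apply $C$, or stop. They include the stage number and the residue of the active coordinate. So we need only recover the target, or the instruction to stop.

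In stage $0$ the passive residue is $s$, which tells us whether to stop. If we do not stop, let $\sigma$ be the current residue of $i$. Then $s\le\sigma\le e$, and
$$2i-n=M(4H+2y)+2\sigma,\qquad i+j-n=M(4H+z)+\sigma+s .$$
Since $T>4HM+2\sigma\ge 4HM+\sigma+s$, the two minima in (\ref{Eq9}) reveal whether $y=0$ and whether $z=0$. This determines the target $e$.

In stages $1,\ldots,2HM-2$ the passive residue is $e$ or $e+4S$. Either value determines $e$, and with it both lists of targets. In the last stage the passive residue is $s'$, which is itself the target.

Now split each application of $B$ or $C$ into its factors $f_t$. Starting from any integer $b$ that encodes an initial configuration, we obtain a sequence of positive multiples of $G$,
\begin{equation}\label{Eq12}
u_1=b,\qquad u_{m+1}=f_{t_m}(u_m),\qquad t_m\in\{20,50,63,70,324\}.
\end{equation}
It is finite exactly when the machine halts, and in that case we put $t_m=0$ at its last term.

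In all these sequences $t_m$ is one and the same function of $u_m\bmod D$. To see this, note that by Lemma \ref{Le2}(3) the residue modulo $3^{N_1}$ identifies the current marked point. At a marked point other than $\theta$ and $\bar\theta$, the diagrams offer only one value of $t$. At $\theta$ and $\bar\theta$, we have just shown that the choice between $t=50$, $t=70$ and $t=0$ is determined by (\ref{Eq9}).

Call this function $g$. Extend it to all multiples of $G$ by putting $g=0$ on the residue classes modulo $D$ that never occur. The class $0$ is one of these, since the marked points are nonzero modulo $3^{N_1}$.

\medskip
{\em The set $A$.} Let $A$ be obtained from the positive integers by deleting the interval $[u,u+g(u))$ for every positive multiple $u$ of $G$. Then $A$ is a union of residue classes modulo $D$, of density at least $1-324/G>1-\varepsilon$.

Since $g\le324<G$, the least element of $A$ that is $\ge u$ is $u+g(u)$, for every such $u$. In particular $A$ contains all positive multiples of $D$. Given a positive rational $r$, write $Dr$ as a sum of distinct unit fractions and divide by $D$. This proves (1).

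Moreover $u_m\ge G>t_m$ in (\ref{Eq12}). Hence the numbers $1/u_m$ are exactly the nonzero remainders in the greedy expansion of $1/b$ over $A$, and the $t_m$ are its gaps. That expansion terminates if and only if the machine halts. Given $y$, the Chinese remainder theorem lets us compute a positive integer $b$ satisfying (a), (b) and (c) for the triple (\ref{Eq10}) with $\tau=s=z=0$. An algorithm for termination would therefore decide whether the machine halts on $y$, which is impossible. This proves (2). \bsq

\section{Remaining cases}\label{Sec6}

The greedy expansion of $r$ over the set $\{cx:x\in A\}$ is obtained from that of $cr$ over $A$ by multiplying all denominators by $c$. So Theorems \ref{Th1} and \ref{Th2} also give counterexamples for the progressions $c\bmod3c$, $c\bmod 6c$ and $5c\bmod7c$, for every $c\ge1$. For the same reason, the classification of all progressions reduces to the case $\gcd(a,d)=1$.

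We have not carried out that classification. Suppose that $\gcd(a,d)=1$ and that the denominator of $r$ is prime to $d$. Then $r_{n+1}\equiv r_n-1/a\pmod d$, so $d$ divides the numerator of $r_n$ exactly once in every $d$ steps. This numerator is the denominator of $t_n$. Hence the period of a periodic sequence of gaps is a multiple of $d$, and each cycle can serve only finitely many moduli. We do not know whether termination fails for every such progression with $d\ge3$; the first cases we cannot decide are $2\bmod3$ and the two classes modulo $4$. We have also found no cycle for $d=2$, so Stein's problem remains open.

\section*{References}
\begin{description}
\item[{[Bloom]}] T. F. Bloom, {\em Erd\H{o}s Problems}, Problem 282, www.erdosproblems.com/282.

\item[{[Breusch 1954]}] R. Breusch, A special case of Egyptian fractions (solution to Problem 4512), {\em Amer. Math. Monthly}, {\bf 61} (1954), 200--201.

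\item[{[Conway 1972]}] J. H. Conway, Unpredictable iterations, in {\em Proc. 1972 Number Theory Conference}, Univ. Colorado, Boulder, 1972, pp. 49--52.

\item[{[Eppstein 1995]}] D. Eppstein, Ten algorithms for Egyptian fractions, {\em Mathematica in Education and Research}, {\bf 4}, No. 2 (1995), 5--15.

\item[{[Erd\H{o}s and Graham 1980]}] P. Erd\H{o}s and R. L. Graham, {\em Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique, {\bf 28}, Geneva, 1980.

\item[{[Graham 1964]}] R. L. Graham, On finite sums of unit fractions, {\em Proc. London Math. Soc.} (3), {\bf 14} (1964), 193--207.

\item[{[Guy 2004]}] R. K. Guy, {\em Unsolved Problems in Number Theory}, 3rd ed., Springer, New York, 2004.

\item[{[Klee and Wagon 1991]}] V. Klee and S. Wagon, {\em Old and New Unsolved Problems in Plane Geometry and Number Theory}, Math. Assoc. America, Washington, 1991.

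\item[{[Koizumi 2025]}] J. Koizumi, Irrationality of the reciprocal sum of doubly exponential sequences, arXiv:2504.05933.

\item[{[Lagarias and Sloane 2004]}] J. C. Lagarias and N. J. A. Sloane, Approximate squaring, {\em Experiment. Math.}, {\bf 13} (2004), 113--128.

\item[{[Louwsma and Martino 2023]}] J. Louwsma and J. Martino, Rational numbers with odd greedy expansion of fixed length, arXiv:2309.07280.

\item[{[Minsky 1961]}] M. L. Minsky, Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines, {\em Ann. of Math.}, {\bf 74} (1961), 437--455.

\item[{[Pihko 2010]}] J. Pihko, Remarks on the ``greedy odd'' Egyptian fraction algorithm II, {\em Fibonacci Quart.}, {\bf 48} (2010), 202--208.

\item[{[Stewart 1954]}] B. M. Stewart, Sums of distinct divisors, {\em Amer. J. Math.}, {\bf 76} (1954), 779--785.
\end{description}

\end{document}
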